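\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Slip}{Slip}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
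\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\wbr}{wbr}
\DeclareMathOperator{\rk}{rk}

\title{Border apolarity, its relaxations and their barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Border apolarity describes border rank through one component of a multigraded
Hilbert scheme, the slip. In practice, membership in the slip is replaced by
weaker conditions, and we determine how much two such relaxations can prove.
For $n\times n\times n$ tensors, the best lower bound obtainable from the Hilbert
function is $n+n^{2/3}+O(\sqrt n)$. For the multiplication of $m\times m$
matrices it is $m^2+\Theta(m^{4/3})$. Requiring the ideal to be a limit of
saturated ideals, and also a limit of ideals with radical saturation, still gives
only $O(n)$. In particular these two conditions do not characterise the slip,
which answers a question of Buczy\'nska and Buczy\'nski. The barriers persist for
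Borel fixed ideals.
\end{abstract}

{\footnotesize\noindent\textbf{keywords:} Border rank, apolarity, multigraded
Hilbert scheme, limits of saturated ideals, cactus barrier, matrix
multiplication.\par}

\tableofcontents

\section{Introduction}

Let $A$, $B$, $C$ be complex vector spaces of dimension $n$. The \emph{border rank}
$\br(T)$ of a tensor $T\in A\otimes B\otimes C$ is the least $r$ such that $T$ is
a limit of sums of $r$ simple tensors. A general tensor has border rank at least
$n^2/3$, by a count of parameters. Certifying a large border rank for a given
tensor is much harder.

Buczy\'nska and Buczy\'nski \cite{BB21} translated this problem into the language
of ideals. Put
\[
 X=\PP A\times\PP B\times\PP C,\qquad S=\Sym(A^*\oplus B^*\oplus C^*).
\]
The ring $S$ is graded by triples $D$ of integers, and it acts on $T$ by
differentiation. Let $\Ann(T)$ be the annihilator of $T$. The multigraded Hilbert
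scheme $\Hilb_r$ parameterises the homogeneous ideals $I\subset S$ such that
\[
 \dim(S/I)_D=h_r(D):=\min(r,\dim S_D)\quad\text{for all }D.
\]
The ideals of $r$ distinct points that belong to $\Hilb_r$ are dense in one of its
irreducible components, denoted $\Slip_r$. The border apolarity theorem of
\cite{BB21} says that
\begin{equation}\label{equ_border_apolarity}
 \br(T)\leqslant r\iff\text{some }I\in\Slip_r\text{ is contained in }\Ann(T).
\end{equation}

It is difficult to decide whether an ideal lies in $\Slip_r$, so applications use
larger sets of ideals. The simplest choice is the whole of $\Hilb_r$, and the
resulting method is called \emph{weak border apolarity}. We define the \emph{weak
border rank}
\[
 \wbr(T)=\min\{r\mid\text{some }I\in\Hilb_r\text{ is contained in }\Ann(T)\}
 \leqslant\br(T).
\]
For small tensors this is a strong invariant. Conner, Harper and Landsberg
\cite{CHL} used it to show that the multiplication of $3\times3$ matrices has
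border rank at least $17$. Our first theorem determines its size for large
tensors. We write $M_m$ for the tensor of multiplication of $m\times m$ matrices,
for which $n=m^2$.

\begin{thm}[Barrier for weak border apolarity]\label{thm_weak}
Let $n$ be sufficiently large.
\begin{enumerate}
\item For every $T$ and every $r\geqslant n+n^{2/3}+3\sqrt n$ there is an ideal
 $I\in\Hilb_r$ contained in $\Ann(T)$.
\item A general tensor satisfies $\wbr(T)\geqslant n+n^{2/3}$.
\item For every $m\geqslant2$ we have $\wbr(M_m)\geqslant m^2+\frac1{11}m^{4/3}$.
\end{enumerate}
Thus the maximal weak border rank is $n+n^{2/3}+O(\sqrt n)$, and
$\wbr(M_m)=m^2+\Theta(m^{4/3})$.
\end{thm}

The bound $n$ already follows from the rank of a flattening. For large $m$, weak
border apolarity therefore cannot recover even Strassen's bound
$\br(M_m)\geqslant\frac32m^2$ \cite{Strassen}. A similar statement holds for forms
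and tensors of any fixed degree (Proposition~\ref{prop_all_degrees}).

Two further conditions on $I$ are proposed in \cite[Section~7]{BB21}. Let
\begin{align*}
 \Sat_r&=\overline{\{I\in\Hilb_r\mid I\text{ is saturated}\}},\\
 \Rad_r&=\overline{\{I\in\Hilb_r\mid\text{the saturation of $I$ is radical}\}},
\end{align*}
with closures in the Zariski topology. Then $\Slip_r\subset\Sat_r\cap\Rad_r$. It is
asked there whether equality holds, and whether such conditions can overcome the
\emph{cactus barrier}. This barrier arises because every tensor lies in the span
of a finite scheme of length $O(n)$, which is usually not smoothable
\cite{BR,Bu26}. An ideal in $\Rad_r$ does define a smoothable scheme, so one might
expect the combined test to escape it. Our main theorem shows that the test stays
linear.

\begin{thm}[Barrier for the two limit conditions]\label{thm_both}
There is an absolute constant $\kappa$ with the following property. For every $n$,
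every $T\in A\otimes B\otimes C$ and every $r\geqslant\kappa n$ there is an ideal
$I\in\Sat_r\cap\Rad_r$ contained in $\Ann(T)$.
\end{thm}

\begin{cor}\label{cor_question}
If $\kappa n\leqslant r\leqslant n^2/3$, then $\Slip_r\neq\Sat_r\cap\Rad_r$. More
precisely,
\[
 \dim(\Sat_r\cap\Rad_r)\geqslant n^3-r>3(n-1)r=\dim\Slip_r .
\]
\end{cor}

Symmetry does not help. In Theorems~\ref{thm_weak}(1) and~\ref{thm_both} the ideal
can be chosen invariant under any connected solvable group of symmetries of $T$.
At the same time it can be chosen on a subvariety of $\Hilb_r$ of dimension at
least $n^3-r$. For $r\leqslant n^2/3$ it then cannot be excluded from $\Slip_r$ on
the grounds that its tangent space is too small. See Lemma~\ref{lem_fixed}.

These results measure the strength of methods. They give no new lower bound for the
border rank of any tensor, and the constant $\kappa$ that we obtain is very large.

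Earlier barriers mostly concern ranks of matrices depending linearly on $T$. The
bound $8n$ is due to Efremenko, Garg, Oliveira and Wigderson \cite{EGOW}. The
bound $6n-4$ is explained through cactus varieties in \cite{Bu26}, and Lovitz
\cite{Lovitz} lowered it to $2n-1$. Border apolarity is related to cactus varieties
in \cite{BB26}. Criteria for membership in $\Sat_r$ are developed in \cite{JM}, and
lower bounds that go past weak border apolarity are obtained in \cite{Ma26}.

\subsection{Overview}

Section~\ref{sec_systems} collects the facts on inverse systems and their limits
that we need. In Section~\ref{sec_upper} we construct ideals with the Hilbert
function $h_r$. Most of this function is supplied by polynomials in few variables
that are unrelated to $T$. In Section~\ref{sec_lower} we show that the construction
is essentially optimal. Section~\ref{sec_both} proves Theorem~\ref{thm_both}. There
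we degenerate a finite scheme to a smoothable one, while $T$ remains in the limit
of the linear spans. Section~\ref{sec_further} lists open problems.

\section{Inverse systems and their limits}\label{sec_systems}

\subsection{Notation}

We work over $\CC$. Let $L=(1,1,1)$ and let $|D|$ be the sum of the entries of $D$.
Saturation is taken with respect to the ideal $(S_L)$. Put $\tS_D=S_D^*$ and
$\tS=\bigoplus_D\tS_D$, with the action $(\Theta\hook F)(\Psi)=F(\Theta\Psi)$. We
identify $\tS$ with $\Sym(A\oplus B\oplus C)$, so that $\hook$ is differentiation.

An \emph{inverse system} is a graded subspace $E\subset\tS$ with
$S\hook E\subset E$. Inverse systems correspond to homogeneous ideals by
$E_D=I_D^\perp$. Under this correspondence $\dim E_D=\dim(S/I)_D$, and
$I\subset\Ann(T)$ if and only if $T\in E$. We write $E\in\Hilb_r$ when
$I\in\Hilb_r$. A subset $Y\subset\Hilb_r$ \emph{covers} $T$ if $T\in E$ for some
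$E\in Y$.

By \cite{HS}, the maps $E\mapsto E_D$ are morphisms from $\Hilb_r$ to
Grassmannians, and finitely many of them give a closed embedding. Hence $\Hilb_r$
is compact in the Euclidean topology, and a sequence converges if and only if it
converges in each degree. If $E^j\to E$ and $F^j\in E^j_D$ tends to $F$, then
$F\in E$.

Let $\cS_r\subset\Sat_r$ and $\cR_r\subset\Rad_r$ be the \emph{Euclidean} closures
of the two sets of ideals that define $\Sat_r$ and $\Rad_r$. Our constructions
produce points of these sets.

\subsection{Ideals defined by finite algebras}

Let $\cA$ be a finite-dimensional commutative algebra. Three linear maps from
$A^*$, $B^*$ and $C^*$ to $\cA$ extend to a homomorphism $\varphi\colon S\to\cA$.
It defines an ideal and its inverse system:
\[
 I(\varphi)_D=\ker\varphi|_{S_D},\qquad
 E(\varphi)_D=\{\lambda\circ\varphi|_{S_D}\mid\lambda\in\cA^*\}.
\]
We call $\varphi$ \emph{base point free} if each of $\varphi(A^*)$, $\varphi(B^*)$,
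$\varphi(C^*)$ contains an invertible element. In that case $\varphi(S_D)=\cA$
implies $\varphi(S_{D'})=\cA$ for all $D'\geqslant D$.

\begin{lemma}\label{lem_saturated}
If $\varphi$ is base point free, then $I(\varphi)$ is saturated. If in addition
$\cA$ is reduced, then every ideal that agrees with $I(\varphi)$ for large $|D|$
has radical saturation.
\end{lemma}
\begin{proof}
Some $\Theta\in S_L$ has an invertible image, so $\Theta\Psi\in I(\varphi)$ implies
$\Psi\in I(\varphi)$. If $\cA$ is reduced, then $S/I(\varphi)$ has no non-zero
homogeneous nilpotents, hence $I(\varphi)$ is radical. Ideals that agree for large
$|D|$ have the same saturation.
\end{proof}

\subsection{Adding points and fixing ideals}

\begin{lemma}\label{lem_points}
Let $\cY_r$ stand either for $\cR_r$ or for $\cR_r\cap\cS_r$.
\begin{enumerate}
\item The set of tensors covered by $\cY_r$ is closed in the Euclidean topology.
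\item If $\cY_r$ covers $T$ and $T'$ has rank at most $j$, then $\cY_{r+j}$ covers
 $T+T'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows from compactness. For the second it suffices to find, for
$I\in\cY_r$ and $\chi\in X$, an ideal in $\cY_{r+1}$ contained in $I\cap I(\chi)$.
By compactness again we may assume that $\chi$ is very general.

Choose the one or two sequences of ideals that show $I\in\cY_r$. For each $J$ among
their terms, and for $J=I$, no non-zero $J_D$ vanishes at $\chi$. Therefore
$J\cap I(\chi)\in\Hilb_{r+1}$, and the intersected sequences converge to
$I\cap I(\chi)$. Intersecting with $I(\chi)$ preserves both being saturated and
having a radical saturation. Thus $I\cap I(\chi)\in\cY_{r+1}$.
\end{proof}

Let $G=\GL(A)\times\GL(B)\times\GL(C)$. The last step in the next proof is the
argument behind the Fixed Ideal Theorem of \cite{BB21}.

\begin{lemma}\label{lem_fixed}
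Suppose that a Zariski closed $G$-invariant set $Y\subset\Hilb_r$ covers all
tensors. Then it has an irreducible component $Y_0$ with the following properties.
\begin{itemize}
\item $\dim Y_0\geqslant n^3-r$.
\item For every $T$ and every connected solvable algebraic group $H\subset G$ that
 preserves the line $\CC T$, some $H$-fixed ideal in $Y_0$ is contained in
 $\Ann(T)$.
\end{itemize}
\end{lemma}
\begin{proof}
Each component of $Y$ is projective, so the tensors it covers form a Zariski closed
set. Hence one component $Y_0$ covers all tensors. As $\dim E_L\leqslant r$, we get
$\dim Y_0+r\geqslant n^3$. The component $Y_0$ is $G$-invariant, because $G$ is
connected. So $\{E\in Y_0\mid T\in E\}$ is non-empty, projective and $H$-invariant.
It has a fixed point by Borel's theorem \cite[III.10.4]{Borel}.
\end{proof}

\section{Ideals with the generic Hilbert function}\label{sec_upper}

We use the following standard fact. A finite-dimensional space $P$ of functions, or
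of sections of a line bundle, on an irreducible variety restricts to $r$ general
points with rank $\min(r,\dim P)$.

\subsection{Arbitrary degree}

In this subsection only, $X=(\PP^{n-1})^w$ with any number $w$ of factors, and the
definitions above are modified in the obvious way. The case $w=1$ is that of forms.

\begin{prop}\label{prop_all_degrees}
For each $d\geqslant1$ there is a constant $c_d$ with the following property. Let
$F\in\tS$ be non-zero and homogeneous of total degree $d$, and let
$f=\max_D\dim(S\hook F)_D$ be the largest rank of its catalecticants. Then
\[
 f\leqslant\wbr(F)\leqslant f+c_d\,f^{d/(d+1)}.
\]
\end{prop}
\begin{proof}
The first inequality is clear. If $c_d$ is large enough, then there is an integer
$r\leqslant f+c_df^{d/(d+1)}$ such that
\begin{equation}\label{equ_room}
 f+(d+2)^d\,r^{d/(d+1)}\leqslant r .
\end{equation}
For $1\leqslant k\leqslant d+1$ let $q_k=\min(n,\lceil(d+1)r^{1/k}\rceil)$. Let
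$\tS^{(k)}$ consist of the polynomials in the first $q_k$ variables of each factor.
These inverse systems decrease with $k$. For $|D|\geqslant k$ we have
$\dim\tS^{(k)}_D\geqslant h_r(D)$, since either $q_k=n$ or $q_k^k/k!\geqslant r$.

Take $r$ very general points of $(\PP^{q_{d+1}-1})^w\subset X$. For $|D|>d$ let
$E_D\subset\tS^{(d+1)}_D$ be their span, which has dimension $h_r(D)$. For
$1\leqslant|D|=k\leqslant d$ choose $E_D$ of dimension $h_r(D)$ with
\[
 (S\hook F)_D+\tS_D^{(k+1)}\subset E_D\subset(S\hook F)_D+\tS_D^{(k)} .
\]
This is possible by \eqref{equ_room}, as the space on the left has dimension at
most $f+q_{k+1}^k$. Finally let $E_0=\CC$. The first derivatives of the right hand
space in total degree $k$ lie in the left hand spaces in total degree $k-1$. So $E$
is an inverse system with Hilbert function $h_r$, and it contains $F$.
\end{proof}

\subsection{Three factors}

For three factors a more careful choice gives the correct second term.

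\begin{proof}[Proof of Theorem~\ref{thm_weak}(1)]
By Lemma~\ref{lem_points} it is enough to show that $\cR_r$ covers $T$ for
$r=\lceil n+n^{2/3}+3\sqrt n\rceil$. Put
\[
 q=\lceil(24r)^{1/4}\rceil,\qquad\ell=\lceil r^{1/3}\rceil,\qquad
 p=\lceil\sqrt{2r}\rceil .
\]
We have $\ell^2=n^{2/3}+O(n^{1/3})$ and $2\sqrt2<3$. Hence for large $n$
\[
 q\leqslant\ell\leqslant p\leqslant n,\qquad q^3<r,\qquad
 n+\ell^2+2p\leqslant r .
\]
Fix bases $(a_i)$, $(b_i)$, $(c_i)$, and let $A_j$, $B_j$, $C_j$ be the spans of
their first $j$ elements. Let $\tS'=\Sym(A_q\oplus B_q\oplus C_q)$. We define $E_D$
according to $|D|$.

For $|D|\leqslant1$ let $E_D=\tS_D$. For $|D|=2$ choose spaces of dimension $r$
such that
\begin{gather*}
 \Sym^2A_q+a_1A_p\subset E_{200}\subset\Sym^2A_p,\\
 T(C^*)+A_\ell\otimes B_\ell+A_p\otimes b_1+a_1\otimes B_p\subset E_{110},
\end{gather*}
and symmetrically in the remaining four degrees.

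For $|D|=3$ let $P_D\subset\tS_D$ consist of the elements whose first derivatives
all lie in the spaces just chosen. Then $\tS'_D\subset P_D$ and $T\in P_L$. Moreover
\[
 a_1E_{200}\subset P_{300},\qquad b_1E_{200}\subset P_{210},\qquad
 A_\ell\otimes B_\ell\otimes C_\ell\subset P_{111},
\]
so by symmetry every $P_D$ has dimension at least $r$. Choose $E_D\subset P_D$ of
dimension $r$ containing $\tS'_D$, and containing $T$ when $D=L$.

For $|D|\geqslant4$ let $E_D\subset\tS'_D$ be the span of $r$ very general points
of $\PP A_q\times\PP B_q\times\PP C_q$. Its dimension is $r$, because
$\dim\tS'_D\geqslant q^4/24\geqslant r$.

Thus $E\in\Hilb_r$ and $T\in E$. The saturation of the corresponding ideal is the
radical ideal of the $r$ points.
\end{proof}

\section{General tensors and matrix multiplication}\label{sec_lower}

We view a tensor $U$ as a trilinear form on $A^*\times B^*\times C^*$. Its
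\emph{slices} are the bilinear forms obtained by fixing one argument. Its
\emph{flattening ranks} are the dimensions of the three spaces of slices $U(A^*)$,
$U(B^*)$, $U(C^*)$. It is \emph{concise} if all three equal $n$.

Throughout this section $T$ is concise, and $T\in E\in\Hilb_r$ with
$r\leqslant n^2$. Then $r=n+s$ for some $s\geqslant0$, and $T(A^*)$ has codimension
$s$ in $E_{011}$. So for each $U\in E_L$ there are a subspace $A_U\subset A^*$ of
codimension at most $s$ and a linear map $f_A\colon A_U\to A^*$ with
\[
 U(\alpha,\cdot,\cdot)=T(f_A\alpha,\cdot,\cdot)\quad\text{for }\alpha\in A_U .
\]
Define $B_U,f_B$ and $C_U,f_C$ in the same way. Then
\begin{equation}\label{equ_intertwine}
 T(f_A\alpha,\beta,\cdot)=T(\alpha,f_B\beta,\cdot)
 \quad\text{for }\alpha\in A_U,\ \beta\in B_U,
\end{equation}
and likewise for the other pairs of factors.

We need two results of Flanders \cite{Flanders}.
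\begin{itemize}
\item If $U_0$ has maximal rank in a linear space of linear maps, then every member
 of the space sends the kernel of $U_0$ into the image of $U_0$.
\item A linear space of $m\times m$ matrices of rank at most $\rho$ has dimension at
 most $m\rho$.
\end{itemize}

\subsection{A Loomis--Whitney bound}

\begin{prop}\label{prop_LW}
Let $\sigma<n/3$ and $\delta$ be such that:
\begin{enumerate}
\item[(a)] for every $U\in E_L$ there is $c\in\CC$ for which all flattening ranks of
 $U-cT$ are at most $\sigma$;
\item[(b)] every subspace of $T(A^*)$, $T(B^*)$ or $T(C^*)$ consisting of forms of
 rank at most $2\sigma$ has dimension at most $\delta$.
\end{enumerate}
Then $(r-1)^2\leqslant(s+\delta)^3$.
\end{prop}
\begin{proof}
A non-zero multiple of $T$ is not a sum of three tensors with flattening ranks at
most $\sigma$. Hence the number $c$ in (a) is unique and linear in $U$. Its kernel
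$P\subset E_L$ has dimension $r-1$. Let $P_{110}=C^*\hook P\subset E_{110}$, and
define $P_{101}$, $P_{011}$ similarly.

Choose $U_0\in P$ of maximal rank as a map $A^*\to B\otimes C$. Suppose that
$\alpha\hook U_0=0$ and $\beta\hook U_0=0$. For any $U\in P$ the slice
$\alpha\hook U$ lies in $U_0(A^*)$, so $U(\alpha,\beta,\cdot)=0$. Thus all forms in
$P_{110}$ vanish on a product of two subspaces of codimension at most $\sigma$. In
particular they have rank at most $2\sigma$. By (b) we get
$\dim(P_{110}\cap T(C^*))\leqslant\delta$, and so
$\dim P_{110}\leqslant s+\delta$. The same bound holds for $P_{101}$ and $P_{011}$.

It remains to apply the linear form of the Loomis--Whitney inequality (compare
\cite{Gromov}), whose proof we recall. Fix a monomial order. If $a_ib_jc_k$ is the
leading monomial of an element of $P$, then $a_ib_j$ is the leading monomial of an
element of $P_{110}$, and similarly for the other two projections. The inequality
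of \cite{LW} for the set of leading monomials of $P$ gives
$(\dim P)^2\leqslant\dim P_{110}\cdot\dim P_{101}\cdot\dim P_{011}$.
\end{proof}

\subsection{General tensors}

\begin{proof}[Proof of Theorem~\ref{thm_weak}(2)]
We may assume $s\leqslant n/4$. A general $T$ has the following two properties, for
every order of the factors.
\begin{enumerate}
\item[(i)] Every non-zero slice has rank greater than $n-\sqrt n$. Indeed, the
 matrices of corank $j$ have codimension $j^2$.
\item[(ii)] There are no linearly independent
 $\alpha_1,\dots,\alpha_5,\alpha'_1,\dots,\alpha'_5$ and linearly independent
 $\beta_1,\dots,\beta_5,\beta'_1,\dots,\beta'_5$ with
 $T(\alpha'_i,\beta_j,\cdot)=T(\alpha_i,\beta'_j,\cdot)$ for all $i,j$. Indeed, such
 covectors depend on $20n$ parameters and impose $25n$ independent linear
 conditions on $T$.
\end{enumerate}

Fix $U\in E_L$. Suppose that $f_A-c$ has rank at least $9$ for every scalar $c$. We
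claim that there are $\alpha_1,\dots,\alpha_5\in A_U$ such that the ten covectors
$\alpha_i,f_A\alpha_i$ are independent. Choose them one at a time. If this process
stops, then for some $W\subset A^*$ of dimension at most $8$, the covectors $\alpha$
and $f_A\alpha$ are dependent modulo $W$ for all $\alpha\in A_U$. The map
$A_U\to A^*/W$ has rank at least $2$, so $f_A$ is a scalar multiple of it modulo
$W$. Then $f_A-c$ has rank at most $8$ for some $c$, a contradiction.

The same applies to $f_B$. By \eqref{equ_intertwine} and (ii), one of the two maps,
say $f_A$, differs from a scalar $c$ by a map of rank at most $8$. For
$\beta\in B_U$ the slice $T(\cdot,(f_B-c)\beta,\cdot)$ vanishes on $\ker(f_A-c)$, so
its rank is at most $s+8$. By (i) and conciseness, $f_B=c$. Repeating this last
argument gives $f_A=c$ and $f_C=c$.

Hence $U-cT$ is annihilated by $A_U$, $B_U$ and $C_U$, and (a) holds with
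$\sigma=s$. By (i), condition (b) holds with $\delta=0$. Proposition~\ref{prop_LW}
gives $s^3\geqslant(n+s-1)^2$. Thus $s\geqslant1$, and then $s\geqslant n^{2/3}$.
\end{proof}

\subsection{Matrix multiplication}

\begin{proof}[Proof of Theorem~\ref{thm_weak}(3)]
Here $T(\alpha,\beta,\gamma)=\operatorname{tr}(\alpha\beta\gamma)$ on $m\times m$
matrices. As $m^2/15\geqslant m^{4/3}/11$ for $m\geqslant2$, we may assume $15s<n$.
Fix $U\in E_L$. The relations \eqref{equ_intertwine} read
\[
 f_A(\alpha)\beta=\alpha f_B(\beta),\qquad f_B(\beta)\gamma=\beta f_C(\gamma).
\]
By the second result of Flanders, some $\alpha\in A_U$ has corank at most $s/m$.
Choose $\alpha^+$ such that $\pi=1-\alpha^+\alpha$ has rank at most $s/m$, and put
$x=\alpha^+f_A(\alpha)$. Then $f_B(\beta)-x\beta=\pi f_B(\beta)$. So the linear map
$\beta\mapsto f_B(\beta)-x\beta$ on $B_U$ has rank at most $s$. In the same way
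$\beta\mapsto f_B(\beta)-\beta y$ has rank at most $s$ for some matrix $y$.

It follows that $\beta\mapsto x\beta-\beta y$ has rank at most $3s$ on the space of
all matrices. In a basis where $y$ is triangular, this map is block triangular with
the $m$ diagonal blocks $x-y_{jj}$. Hence $\rk(x-c)\leqslant3s/m$ for some scalar
$c$. Then $f_B-c$ has rank at most $4s$, and $U-cT$ is annihilated by a subspace of
$B^*$ of codimension at most $5s$.

By cyclic symmetry the same holds in the other two factors. The three scalars are
equal. Otherwise $T$ would vanish on a product of two subspaces of codimension at
most $5s$, whereas it has slices of rank $n>10s$. So (a) holds with $\sigma=5s$.

The slice given by a matrix $\gamma$ has rank $m\rk\gamma$, so (b) holds with
$\delta=10s$ by Flanders' bound. Therefore $(11s)^3\geqslant(n+s-1)^2$, and
$s\geqslant n^{2/3}/11$.
\end{proof}

\section{Ideals that are limits in two ways}\label{sec_both}

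The proof of Theorem~\ref{thm_both} uses homomorphisms from $S$ to a tensor product
$\cU\otimes\cB$. The algebra $\cB$ has dimension $O(n)$ and encodes $T$, while
$\cU$ is fixed once and for all. The homomorphisms are small perturbations of a map
$g$ whose Hilbert function, in total degrees at least $2$, does not depend on the
multiplication in $\cB$. This allows us to change that multiplication freely. The
tensor $T$ enters only through the perturbation, and $\cU$ serves to cancel all
terms that mix the perturbation with $g$.

\subsection{An auxiliary algebra}

Given subspaces $U_A,U_B,U_C$ of an algebra and $D=(a,b,c)$, write $U_D$ for the
span of the products $U_A^aU_B^bU_C^c$.

\begin{lemma}\label{lem_gadget}
Let $\cU=\CC^{340}$ with the coordinatewise product, and let $\mu\colon\cU\to\CC$ be
the sum of the coordinates. There are subspaces $U_A,U_B,U_C\subset\cU$ of dimension
at most $171$, each containing an invertible element, and elements
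$\zeta_A,\zeta_B,\zeta_C\in\cU$, such that:
\begin{enumerate}
\item $\mu\bigl((u_A+\epsilon\zeta_A)(u_B+\epsilon\zeta_B)(u_C+\epsilon\zeta_C)\bigr)
 =\epsilon^3$ for all $\epsilon\in\CC$ and all $u_A\in U_A$, $u_B\in U_B$,
 $u_C\in U_C$;
\item $U_L=\ker\mu$;
\item $U_D=\cU$ whenever $|D|\geqslant3$ and $D\neq L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard $\cU$ as the algebra of functions on $340$ general points of $\CC^{24}$, with
coordinates $x_1,\dots,x_{12},y_1,\dots,y_{12}$. Let $W$ be the span of the $169$
polynomials $1,x_i,y_j,x_iy_j$. It embeds into $\cU$. Put
\[
 U_A=\langle x_1,\dots,x_{12}\rangle,\qquad
 U_B=\langle y_1,\dots,y_{12}\rangle,\qquad U_C=W^\perp,
\]
where $\perp$ refers to the non-degenerate form $\mu(uv)$. Thus $\dim U_C=171$. Let
$\zeta_A=\zeta_B=1$. Choose $\zeta_C$ so that $\mu(w\zeta_C)$ is the constant term
of $w$ for every $w\in W$. Then (1) holds.

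Any $169$ of the points impose independent conditions on $W$. So every set of $170$
points is the exact support of an element of $U_C$. It follows that a general
element of $U_C$ is invertible, as are $x_1$ and $y_1$. Every single point is the
intersection of two sets of $170$ points, hence $U_C^2=\cU$. This proves (3) when
the last entry of $D$ is at least $2$. If $|D|=3$ and the last entry is $0$, then
$U_D$ is the restriction of a space of polynomials of dimension at least
$\binom{14}{3}=364$. So again $U_D=\cU$.

Suppose $\nu\perp U_A^2U_C$. Then $\nu x_1^2=w_1$ and $\nu x_2^2=w_2$ with
$w_1,w_2\in W$. The polynomial $x_2^2w_1-x_1^2w_2$ vanishes at all the points. It
lies in the fixed space $x_1^2W+x_2^2W$ of dimension at most $338$, so it is zero.
Thus $x_1^2$ divides $w_1$, which forces $w_1=0$ and $\nu=0$. This settles
$D=(2,0,1)$, and $D=(0,2,1)$ is symmetric. Every $D$ with $|D|\geqslant4$ dominates
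some $D'\neq L$ with $|D'|=3$, so (3) follows.

Finally suppose $\nu\perp U_L$. Then $w=\nu x_1y_1$, $w'=\nu x_2y_1$ and
$w''=\nu x_1y_2$ lie in $W$. As before, $x_2w=x_1w'$ and $y_2w=y_1w''$ hold as
identities of polynomials. So $w$ is a scalar multiple of $x_1y_1$, and $\nu$ is
constant. Together with (1) for $\epsilon=0$, this proves (2).
\end{proof}

\subsection{The algebra of a tensor}\label{sec_algebra}

Let $K=1100$ and $k=K^3$, and assume that $n$ is sufficiently large. Decompose
\[
 A^*=A^\circ\oplus A'\oplus A^1\oplus\dots\oplus A^K,\qquad
 \dim A^\circ=171k,\quad\dim A'=k,
\]
where the dimensions of $A^1,\dots,A^K$ differ by at most one. Decompose $B^*$ and
$C^*$ in the same way. Let $J\subset S$ be the ideal generated by $A^\circ$,
$B^\circ$ and $C^\circ$.

Until Subsection~\ref{sec_conclusion} we assume that
\begin{equation}\label{equ_blocks}
 T=\sum_{i\in\{1,\dots,K\}^3}T_i,
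\end{equation}
where $T_i$ is a general trilinear form on $A^{i_1}\times B^{i_2}\times C^{i_3}$,
extended by zero. Put
\[
 \cB_i=S/\Ann(T_i)=\CC e_i\oplus\mm_i,\qquad\cB=\prod_i\cB_i,\qquad
 \cE=\bigoplus_i\CC e_i,
\]
where $e_i$ is the unit and $\mm_i$ the maximal ideal of $\cB_i$. Apolar algebras
are used in this way to bound cactus rank in \cite{BR}. The form $T_i$ is concise on
its block, so
\[
 \dim\cB_i=2+2(\dim A^{i_1}+\dim B^{i_2}+\dim C^{i_3})\leqslant 6n/K+8 .
\]
Set $r=\dim(\cU\otimes\cB)$. This number depends only on $n$, and
$n\leqslant r=O(n)$.

Define a homomorphism $z\colon S\to\cB$ as follows. It maps each of $A'$, $B'$, $C'$
isomorphically onto $\cE$. A covector in any other summand is sent to the tuple of
its classes in the algebras $\cB_i$. In particular $z(J)=0$.

\begin{lemma}\label{lem_N}
The space $N=E(z)_L$ contains $T$ and has dimension $\dim\cB$. All elements of
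$S\hook N$ vanish on $J$.
\end{lemma}
\begin{proof}
Each $T_i$ is a functional on $\cB_i$ which is zero outside degree $L$. The sum of
these functionals, composed with $z$, is $T$.

The algebra $\cB_i$ is spanned by classes of products of at most one covector from
each of $A^{i_1}$, $B^{i_2}$, $C^{i_3}$. A product of three such covectors is zero in
all other factors of $\cB$. A shorter product can be completed to degree $L$ by
covectors from $A'$, $B'$, $C'$ that map to $e_i$. Hence $z(S_L)=\cB$, which gives the
dimension of $N$. The last claim follows from $z(J)=0$.
\end{proof}

Next choose a linear map $g\colon A^*\to U_A\otimes\cB$ such that
\begin{itemize}
\item $g(A^\circ)=U_A\otimes\cE$, and
\item each component $A^*\to U_A\otimes\cB_i$ of $g$ is surjective.
\end{itemize}
This is possible, because $\dim A^\circ=171k$ and $171(6n/K+8)\leqslant n-171k$ for
large $n$. Define $g$ on $B^*$ and $C^*$ in the same way.

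We call a commutative associative multiplication $*$ on the vector space $\cB$
\emph{adapted} if it makes $\cB$ a product of algebras with underlying spaces $\cB_i$
and units $e_i$. For such a multiplication, $g$ extends to a base point free
homomorphism $g_*\colon S\to\cU\otimes(\cB,*)$.

\begin{lemma}\label{lem_g}
If $*$ is adapted and $|D|\geqslant2$, then $g_*(J_D)=g_*(S_D)=U_D\otimes\cB$.
Consequently
\[
 \dim E(g_*)_D=\dim U_D\cdot\dim\cB\quad\text{and}\quad
 E(g_*)_D\cap(S\hook N)_D=0 .
\]
\end{lemma}
\begin{proof}
Clearly $g_*(S_D)\subset U_D\otimes\cB$. The latter space is spanned by elements
$u_1\cdots u_{|D|}\otimes b$ with $b\in\cB_i$, where each $u_j$ lies in the
appropriate one of $U_A,U_B,U_C$. Take a covector whose image has $i$-th component
$u_1\otimes b$. Multiply it by covectors from $A^\circ$, $B^\circ$, $C^\circ$ with
images $u_j\otimes e_i$, for $j\geqslant2$. The product lies in $J_D$ and has the
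required image. In particular a non-zero element of $E(g_*)_D$ does not vanish on
$J_D$, so it is not in $S\hook N$ by Lemma~\ref{lem_N}.
\end{proof}

We use two families of adapted multiplications, defined by their values on each
$\mm_i$. Fix a basis $(v_j)$ of $\mm_i$ and put
\[
 x*_ty=t\,xy,\qquad v_j\diamond_sv_l=s\,\delta_{jl}\,v_j .
\]
For $t\neq0$, dividing the $\mm_i$ by $t$ is an isomorphism
$\theta_t\colon\cB\to(\cB,*_t)$. For $s\neq0$ the algebra $(\cB,\diamond_s)$ is
reduced. The two families meet, since $*_0=\diamond_0$. This is the familiar
degeneration of a finite algebra to one whose maximal ideals have square zero.

\subsection{A limit of saturated ideals}

\begin{prop}\label{prop_sat}
There is $E\in\cS_r$ that contains both $E(g_{*_0})$ and $N$.
\end{prop}
\begin{proof}
Fix $t\neq0$ and let $\cA=\cU\otimes(\cB,*_t)$. Call a homomorphism $S\to\cA$
\emph{good} if it is base point free, injective on $S_D$ for $|D|=1$, and surjective
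on $S_D$ for $|D|=2$. By Lemma~\ref{lem_saturated}, a good homomorphism defines a
saturated ideal in $\Hilb_r$.

The three conditions are Zariski open in the space of triples of linear maps. The
first two can be satisfied, since $n\leqslant r$. For the third, note that $\cA$ is a
product of $340k$ local algebras, each of dimension at most $6n/K+8$. For large $n$
we can arrange that the image of each of $A^*$, $B^*$, $C^*$ contains the units of
all these factors and projects onto each factor. Products of two such images span
$\cA$. Hence a good homomorphism $\psi$ exists.

Define $\varphi_\epsilon\colon S\to\cA$ on $\alpha\in A^*$ by
\[
 \varphi_\epsilon(\alpha)=g(\alpha)+\epsilon\,\zeta_A\otimes\theta_tz(\alpha)
 +\epsilon^4\psi(\alpha),
\]
and likewise on $B^*$ and $C^*$. After division by $\epsilon^4$ these linear maps
tend to $\psi$ as $\epsilon\to\infty$. Therefore $\varphi_\epsilon$ is good for all
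but finitely many $\epsilon$. Let $E^t\in\cS_r$ be a limit of $E(\varphi_\epsilon)$
along a sequence $\epsilon\to0$. Since $\varphi_0=g_{*_t}$, we have
$E(g_{*_t})\subset E^t$.

For $\lambda\in\cB^*$, Lemma~\ref{lem_gadget}(1) gives the equality
\[
 (\mu\otimes\lambda\theta_t^{-1})\circ\varphi_\epsilon
 =\epsilon^3\,\lambda\circ z+O(\epsilon^4)
\]
of functionals on $S_L$. Dividing by $\epsilon^3$ we see that $N\subset E^t$. Now let
$E$ be a limit of $E^t$ along a sequence $t\to0$.
\end{proof}

\subsection{A limit of ideals with radical saturation}

\begin{prop}\label{prop_rad}
Every $E\in\Hilb_r$ that contains $E(g_{*_0})$ and $N$ belongs to $\cR_r$.
\end{prop}
\begin{proof}
Write $Z^s=E(g_{\diamond_s})$, so that $Z^0=E(g_{*_0})\subset E$. For
$|D|\geqslant2$ the dimension of $Z^s_D$ is independent of $s$, by
Lemma~\ref{lem_g}. Hence $Z^s_D$ varies continuously. In these degrees we choose a
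complement $Q_D$ of $Z^0_D$ in $E_D$ as follows.
\begin{itemize}
\item If $|D|\geqslant3$ and $D\neq L$, then $\dim Z_D^0=r$ by
 Lemma~\ref{lem_gadget}(3). So $Q_D=0$.
\item In degree $L$ we have $\dim Z^0_L=r-\dim\cB$ by Lemma~\ref{lem_gadget}(2).
 Lemmas~\ref{lem_N} and~\ref{lem_g} give $E_L=Z_L^0\oplus N$. Take $Q_L=N$.
\item If $|D|=2$, then $(S\hook N)_D\subset E_D$ meets $Z^0_D$ in zero, by
 Lemma~\ref{lem_g}. Take a complement $Q_D$ that contains $(S\hook N)_D$.
\end{itemize}
Define $F^s_D=Z^s_D+Q_D$ for $|D|\geqslant2$, and $F^s_D=\tS_D$ for $|D|\leqslant1$.
This is an inverse system. Indeed, $Z^s$ is one, the first derivatives of $Q_L$ lie
in the spaces $Q_D$ with $|D|=2$, and in lower degrees $F^s$ is the whole of $\tS$.

Only finitely many $Q_D$ are non-zero, so for small $s$ all the sums are direct.
Since $r\geqslant n$, we conclude that $F^s\in\Hilb_r$ for small $s$, and that
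$F^s\to E$ as $s\to0$. Finally, $F^s$ agrees with $Z^s$ for $|D|\geqslant4$, and
$\cU\otimes(\cB,\diamond_s)$ is reduced for $s\neq0$. By Lemma~\ref{lem_saturated}
the ideal of $F^s$ has radical saturation.
\end{proof}

\subsection{Conclusion of the proof}\label{sec_conclusion}

\begin{proof}[Proof of Theorem~\ref{thm_both}]
Let $n$ be large and let $r_0=O(n)$ be the number $r$ of
Subsection~\ref{sec_algebra}. By Lemma~\ref{lem_N} and Propositions~\ref{prop_sat}
and~\ref{prop_rad}, the set $\cS_{r_0}\cap\cR_{r_0}$ covers a general tensor of the
form \eqref{equ_blocks}. By Lemma~\ref{lem_points}(1) it covers all tensors of this
form, with arbitrary blocks $T_i$.

An arbitrary tensor differs from one of this form in $172k$ slices in each of the
three directions. The difference has rank at most $516kn$. By
Lemma~\ref{lem_points}(2), the set $\cS_r\cap\cR_r$ covers all tensors for every
$r\geqslant r_0+516kn$.

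For the finitely many remaining $n$, enlarge $\kappa$ so that $\kappa n\geqslant n^2$.
Every tensor has border rank at most $n^2$, so \eqref{equ_border_apolarity} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_question}]
Apply Lemma~\ref{lem_fixed} to $Y=\Sat_r\cap\Rad_r$. The strict inequality is
equivalent to $(3n-2)r<n^3$, which holds for $r\leqslant n^2/3$.
\end{proof}

\section{Further research}\label{sec_further}

\subsection{Constants}

We have not tried to optimise $\kappa$. It would be interesting to know whether, for
a general tensor, the conditions $I\in\Sat_r\cap\Rad_r$ and $I\in\Sat_r$ lead to
asymptotically equal bounds. We also do not know whether the coefficient of $m^{4/3}$
in $\wbr(M_m)$ tends to $1$, as it does for general tensors.

\subsection{Stronger tests}

The equivalence \eqref{equ_border_apolarity} itself is subject to no barrier. For
general $T$, the inverse system $E$ of Proposition~\ref{prop_sat} lies outside the
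slip once $n$ is large. Yet it agrees with a point of the slip in all degrees with
$|D|\geqslant4$, because in these degrees it is a limit of spans of $r$ distinct
points. A criterion that excludes it must therefore use the degrees $|D|\leqslant3$.
These inverse systems are natural test cases for new criteria, and it would be
useful to know which of the methods of \cite{DM,Ma26} can detect them or their
tensors.

\end{document}
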